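\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\IR}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title{Uniformly Bounded Condition Numbers for Cut Finite Element Methods on Surfaces: The Laplace-Beltrami Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study piecewise linear cut finite elements for the Laplace-Beltrami problem on a closed hypersurface in $\IR^d$. Stabilization is known to give a condition number $O(h^{-2})$ for every position of the surface. We construct preconditioners that reduce this to $O(1)$, uniformly in the position of the surface and in the stabilization parameters, which may be zero. The reason is that the discrete energy splits into an ordinary Dirichlet energy and, after division by the nodal values of the level set function, a weighted graph Laplacian.

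For the face stabilized method of Burman, Hansbo, and Larson the preconditioner is explicit, costs $O(N)$ operations for $N$ unknowns, and needs no hierarchy of background meshes. We also determine the exact order of the unpreconditioned condition number for face and volume stabilization.
\end{abstract}

\section{Introduction}

In the cut, or trace, finite element method of Olshanskii, Reusken, and Grande \cite{ORG}, an equation on a surface is discretized with the traces of piecewise linear functions on an unfitted background mesh. The accuracy of the method does not depend on how the surface cuts the mesh, but the conditioning of the stiffness matrix $\mc A$ does.

Burman, Hansbo, and Larson \cite{BHL} added a penalty on the gradient jumps across faces and proved that $\kappa(\mc A)\lesssim h^{-2}$ for all cuts. The same bound was later obtained for other stabilizations, higher order elements, and higher codimension, see \cite{BHLMZ}, \cite{BHLM}, \cite{GLR}, and \cite{LZ}, and for the diagonally scaled full gradient method of \cite{DER}, see \cite{Re}. For the unstabilized method, diagonal scaling was analyzed for planar curves in \cite{OR10}, with bounds no better than $h^{-2}$, and bad cuts remain a difficulty \cite[Section 3]{OR17}.

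Uniform preconditioners are known for fitted surface meshes \cite{Li} and for cut methods in the bulk \cite{GR}. Recently Xia \cite{Xia} obtained an $O(1)$ conditioned system for a different surface scheme, whose trial space is constrained by lattice Green's functions. That analysis concerns curves on Cartesian grids and uses additional assumptions. We know of no mesh independent bound for the surface methods listed above.

In this paper we prove such a bound. Let $\rho_i$ be the nodal values of the level set function, and let $\mc C$ be the multilevel matrix (\ref{eq:C}). The main results are as follows.
\begin{itemize}
\item For the method of \cite{BHL}, on any quasiuniform background mesh,
\[
\kappa\big((\mc C+\mc R\mc C\mc R)\mc A\big)\lesssim 1,\qquad \mc R=\operatorname{diag}(\rho_i/h),
\]
and the preconditioner costs $O(N)$ operations (Theorem \ref{thm:main}). The second term is needed, since $\kappa(\mc C\mc A)\sim h^{-2}$ (Theorem \ref{thm:sharp}).
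\item For linear elements with any of the stabilizations above, or with none,
\[
\kappa\big((\mc C+\mc S^\dagger)\mc A\big)\lesssim 1,
\]
where $\mc S$ is an explicit sparse matrix that becomes diagonally dominant after a diagonal scaling (Theorem \ref{thm:main}). Known graph algorithms then solve the system in nearly linear time for every cut (Corollary \ref{cor:cost}).
\end{itemize}

It was observed in \cite{BHL} that the discrete level set function lies in the kernel of the unstabilized matrix. The key step here is to identify the energy of its products with other functions as a graph Laplacian. The rest of the construction follows established ideas: auxiliary spaces \cite{Xu}, a separate correction for a large near kernel \cite{HX}, additive multilevel splittings \cite{BPX}, \cite{Os}, restriction of Cartesian B-splines to a surface \cite{Ch}, and comparison of finite element matrices with graph Laplacians \cite{BHV}.

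We treat hypersurfaces only. Higher order elements are covered only under strong normal gradient stabilization (Corollary \ref{cor:high}). Operation counts refer to exact arithmetic, and we report no computations.

The paper is organized as follows. Section 2 defines the methods, Section 3 contains estimates on patches and discrete Poincar\'e inequalities, Section 4 gives the splitting of the energy, and Section 5 contains the condition number estimates.

\section{Model Problem and Finite Element Method}

\subsection{The Continuous Problem}

Let $\Sigma\subset\IR^d$, $d\ge2$, be a smooth, compact, connected hypersurface without boundary. Fix a closed tubular neighborhood $U$ in which the signed distance $\rho$ and the closest point map $p$ are smooth. Given $f\in L^2(\Sigma)$ with mean zero, we seek $u$ with $-\Delta_\Sigma u=f$. We write $\|\cdot\|_\omega$ for the norm of $L^2(\omega)$.

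\subsection{Approximation of the Surface}

Take a conforming, shape regular, quasiuniform mesh of closed simplices, with mesh size $h$, on a polytope containing $U$. Let $\rho_h$ be continuous and piecewise linear with
\begin{equation}\label{eq:geo}
\|\rho-\rho_h\|_{L^\infty(U)}+h\|\nabla(\rho-\rho_h)\|_{L^\infty(U)}\lesssim h^2 .
\end{equation}
The nodal interpolant of $\rho$ is an example. Set
\[
\Sigma_h=\{x\in U:\rho_h(x)=0\},\qquad n_h=\nabla\rho_h/|\nabla\rho_h|,\qquad P_h=I-n_h\otimes n_h .
\]
The active mesh $\mc K_h$ consists of the elements that meet $\Sigma_h$. Its union is $\Omega_h$, its set of interior faces is $\mc F_h$, and its nodes are $x_1,\dots,x_N$. We put $\Sigma_K=K\cap\Sigma_h$, except that a face contained in $\Sigma_h$ is assigned to only one of its two elements. The measures $|\Sigma_K|$ and the values $\rho_i=\rho_h(x_i)$ may be arbitrarily small or zero.

Throughout, $0<h\le h_0$ with $h_0$ small enough. Unless stated otherwise, $h_0$ and the constants in $\lesssim$ and $\sim$ depend only on $\Sigma$, the mesh regularity, and the constant in (\ref{eq:geo}).

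\subsection{The Finite Element Method}

Let $V_h$ be the continuous piecewise linear functions on $\mc K_h$, with nodal basis $\varphi_i$. We identify $v\in V_h$ with the vector of values $v_i=v(x_i)$, and write $X(v)=X(v,v)$ for a symmetric form $X$. For $\tau,\mu,\nu\in[0,1]$ define
\begin{equation}\label{eq:A}
A_h=a_h+\tau s_{\mc F}+\mu s_\Omega+\nu s_\Sigma ,
\end{equation}
where
\begin{align*}
a_h(v)&=\|P_h\nabla v\|_{\Sigma_h}^2, &
s_{\mc F}(v)&=\sum_{F\in\mc F_h}\|[\nabla v]\|_F^2,\\
s_\Omega(v)&=h^{-1}\|n_h\cdot\nabla v\|_{\Omega_h}^2, &
s_\Sigma(v)&=\sum_{K\in\mc K_h}\|n_h\cdot\nabla v\|_{\Sigma_K}^2 .
\end{align*}
The jump $[\nabla v]$ is normal to $F$, so $s_{\mc F}$ is the penalty of \cite{BHL}. The method is to find $u_h\in V_h$ with
\[
A_h(u_h,v)=(f_h,v)_{\Sigma_h}\qquad\forall v\in V_h,
\]
where $f_h$ is $f\circ p$ minus its mean over $\Sigma_h$. Functions in the kernel of $A_h$ are constant on $\Sigma_h$. Hence a solution exists, and its trace is unique up to a constant.

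Up to fixed factors, the triple $(\tau,\mu,\nu)$ equals $(0,0,0)$ in \cite{ORG}, $(1,0,0)$ in \cite{BHL}, $(0,0,1)$ in \cite{DER}, $(0,\mu,0)$ with $h^2\le\mu\le1$ in \cite{BHLM} and \cite{GLR}, and $(h^{2\gamma},0,h^{2\gamma})$ with $0\le\gamma\le1$ in \cite{LZ}. The form $a_h(v)+h\|\nabla v\|^2_{\Omega_h}$ of \cite{BHLMZ} is equivalent to the case $(0,h^2,0)$, by (\ref{eq:Lnormal}) below. We change none of these methods, so their error estimates are unaffected.

\subsection{Condition Numbers}

Let $\mc A$ be the matrix of $A_h$ and $\mc A^\dagger$ its pseudoinverse. For a symmetric positive semidefinite $\mc B$, let $\kappa(\mc B\mc A)$ be the ratio of the maximum to the minimum of
\[
\frac{r^T\mc Br}{r^T\mc A^\dagger r},\qquad 0\ne r\in\ran\mc A .
\]
The preconditioned conjugate gradient method reduces the error in the $A_h$ seminorm by a factor $\epsilon\le1/2$ in $O(\kappa(\mc B\mc A)^{1/2}\log(1/\epsilon))$ steps. For $\mc B=I$ we get $\kappa(\mc A)$, the ratio of the extreme nonzero eigenvalues.

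If $X$ is a positive semidefinite form with matrix $\mc X$, then
\begin{equation}\label{eq:sup}
\sup_v\,\big(2r^Tv-X(v)\big)=r^T\mc X^\dagger r\qquad\text{for } r\in\ran\mc X,
\end{equation}
and the supremum is infinite for other $r$. Suppose that
\[
X(v)\sim\inf\Big\{\sum_mX_m(w_m):v=\sum_m\mc Y_mw_m\Big\}
\]
with positive semidefinite forms $X_m$. Inserting this in (\ref{eq:sup}) separates the supremum. Thus, for $r\in\ran\mc X$, we have $\mc Y_m^Tr\in\ran\mc X_m$ and
\begin{equation}\label{eq:dual}
r^T\mc X^\dagger r\sim\sum_m r^T\mc Y_m\mc X_m^\dagger\mc Y_m^Tr .
\end{equation}

\section{Preliminary Results}

\subsection{Lifting and Elementwise Estimates}

By (\ref{eq:geo}), the map $p:\Sigma_h\to\Sigma$ is a uniformly bi-Lipschitz bijection and moves points by $O(h^2)$. The lift $v^l$, defined by $v^l\circ p=v$, preserves the $L^2$ norms of functions and of their tangential gradients on corresponding subsets, up to constants \cite[Section 3]{BHL}.

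Moreover, $|\rho_h|\lesssim h$ on $\Omega_h$ and $|\nabla\rho_h|=1+O(h)$. Both $\nabla\rho_h$ and $n_h$ vary by $O(h)$ over distances $O(h)$. We have $|\Sigma_K|\lesssim h^{d-1}$, $|\Omega_h|\sim h$, and $N\sim h^{1-d}$, and a ball of radius $t\ge h$ contains $O((t/h)^{d-1})$ active nodes.

For an affine function $g$ and any $y\in K$, scaling gives
\begin{equation}\label{eq:aff}
\sum_{x_i\in K}g(x_i)^2\sim g(y)^2+h^2|\nabla g|^2\sim h^{-d}\|g\|_K^2 .
\end{equation}
In particular, $\sum_{x_i\in K}\rho_i^2\sim h^2$ for $K\in\mc K_h$. Define
\[
L(v)=h^{-1}\|\nabla v\|^2_{\Omega_h},\qquad M(v)=h^{d-1}\sum_iv_i^2,\qquad H=L+M .
\]
With $\mc E_h$ the set of edges of $\mc K_h$, we have for $v\in V_h$
\begin{gather}
L(v)\sim h^{d-3}\sum_{\{i,k\}\in\mc E_h}(v_i-v_k)^2,\qquad
\|v\|^2_{\Sigma_h}\lesssim M(v)\sim h^{-1}\|v\|^2_{\Omega_h},\label{eq:LM}\\
a_h(v)+s_{\mc F}(v)+s_\Omega(v)+s_\Sigma(v)\lesssim L(v)\lesssim h^{-2}M(v).\label{eq:inv}
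\end{gather}

\subsection{Patches}

Let $B_i\subset\Sigma$ be the geodesic ball with center $p(x_i)$ and radius $\Lambda h$, and let $D_i=\{y\in\Sigma_h:p(y)\in B_i\}$. We fix $\Lambda$ so large that, whenever $k=i$ or $\{i,k\}\in\mc E_h$,
\begin{equation}\label{eq:Lambda}
|D_i\cap D_k|\sim h^{d-1},\qquad K\cap\Sigma_h\subset D_i\ \text{ for all active }K\ni x_k .
\end{equation}
Let $\mc P_i$ be the set of elements meeting $D_i$, and let $\omega_i$ be their union. These patches have bounded cardinality and bounded overlap. Since $|D_i|\sim h^{d-1}$, we can choose $K_i\in\mc P_i$ with
\begin{equation}\label{eq:large}
|\Sigma_{K_i}|\sim h^{d-1}.
\end{equation}
Elements with such a large intersection are also used in \cite{BHL}. Put
\[
G_i(v)=\sum_{K\in\mc P_i}\big|\nabla v|_K\big|^2,\qquad J_i(v)=\sum_F\big|[\nabla v]_F\big|^2,
\]
where $F$ runs over the faces shared by two elements of $\mc P_i$. Bounded overlap gives
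\begin{equation}\label{eq:sums}
h^{d-1}\sum_iG_i(v)\lesssim L(v),\qquad h^{d-1}\sum_iJ_i(v)\lesssim s_{\mc F}(v).
\end{equation}

\begin{lem}
For $v\in V_h$, $x,x'\in\omega_i$, and $K,K'\in\mc P_i$,
\begin{align}
|v(x)-v(x')|^2&\lesssim h^2G_i(v),\label{eq:pa}\\
\big|\nabla v|_K-\nabla v|_{K'}\big|^2&\lesssim J_i(v),\label{eq:pb}\\
v(x)^2&\lesssim\sum_{x_k\in K_i}v_k^2+h^2J_i(v).\label{eq:pc}
\end{align}
\end{lem}
\begin{proof}
The elements containing a given $y\in D_i$ all belong to $\mc P_i$. They are connected through faces, because a small ball around $y$ remains connected when the $(d-2)$-skeleton is removed. Distinct face connected components of $\mc P_i$ therefore meet $D_i$ in disjoint, nonempty, relatively closed sets. As $D_i$ is connected, there is only one component.

Summing along a chain of bounded length gives (\ref{eq:pa}) and (\ref{eq:pb}). By (\ref{eq:pb}), $G_i(v)\lesssim|\nabla v|_{K_i}|^2+J_i(v)$. Now (\ref{eq:pc}) follows from (\ref{eq:pa}) with $x'\in K_i$ and from (\ref{eq:aff}).
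\end{proof}

Take $x=x_i$ in (\ref{eq:pa}), average over $x'\in D_i$, and sum over $i$. This gives the first of the estimates
\begin{equation}\label{eq:poin}
M(v)\lesssim\|v\|^2_{\Sigma_h}+h^2L(v),\qquad \min_{c\in\IR}M(v-c)\lesssim L(v).
\end{equation}
The second follows from the first, the Poincar\'e inequality on $\Sigma$ for $v^l$, and (\ref{eq:inv}).

\subsection{Discrete Poincar\'e Estimates}

For $v\in H^1(\Sigma_h)$, let $\Pi v\in V_h$ have as its value at $x_i$ the mean of $v^l$ over $B_i$.

\begin{lem}\label{lem:avg}
For $v\in H^1(\Sigma_h)$,
\[
L(\Pi v)+h^{-2}\|v-\Pi v\|^2_{\Sigma_h}\lesssim a_h(v).
\]
\end{lem}
\begin{proof}
Let $u=\Pi v$. The Poincar\'e inequality on $B_i$ gives
\[
\|v-u_i\|_{D_i}^2\lesssim h^2\|\nabla_{\Sigma_h}v\|^2_{D_i}.
\]
For an edge $\{i,k\}$, integration over $D_i\cap D_k$ and (\ref{eq:Lambda}) yield
\[
h^{d-3}(u_i-u_k)^2\lesssim\|\nabla_{\Sigma_h}v\|^2_{D_i\cup D_k}.
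\]
Summing over the edges bounds $L(u)$. On $\Sigma_h$ we have $(v-u)^2\le\sum_i\varphi_i(v-u_i)^2$, and $\varphi_i$ vanishes outside $D_i$. This bounds the second term.
\end{proof}

The next two estimates are known, see \cite[Lemma 4.3]{BHL} for the first and \cite{BHLM}, \cite{GLR} for the second. We include proofs so that degenerate cuts are visibly covered.

\begin{lem}\label{lem:face}
For $v\in V_h$,
\[
h^2L(v)\lesssim h^2a_h(v)+s_{\mc F}(v).
\]
\end{lem}
\begin{proof}
Define $g\in(V_h)^d$ by $g(x_i)=\nabla v|_{K_i}$. By (\ref{eq:pb}), $|g(x_i)-\nabla v|_K|^2\lesssim J_i(v)$ for every active $K\ni x_i$. Hence
\[
h^{-1}\|g-\nabla v\|^2_{\Omega_h}+h^2L(g)\lesssim s_{\mc F}(v).
\]
Applying (\ref{eq:poin}) to the components of $g$, we find $a\in\IR^d$ with
\[
h^{-1}\|\nabla v-a\|^2_{\Omega_h}\lesssim h^{-2}s_{\mc F}(v).
\]
The form $a\mapsto\|\nabla_\Sigma(a\cdot x)\|_\Sigma^2$ is positive definite, since $\Sigma$ is not contained in a hyperplane. Since $n_h=\nabla\rho\circ p+O(h)$ on $\Sigma_h$, it follows that
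\[
|a|^2\lesssim\|P_ha\|^2_{\Sigma_h}\lesssim a_h(v)+h^{-1}\|\nabla v-a\|_{\Omega_h}^2 .
\]
Finally, $L(v)\lesssim|a|^2+h^{-1}\|\nabla v-a\|^2_{\Omega_h}$.
\end{proof}

\begin{lem}\label{lem:normal}
Let $v$ be continuous and piecewise polynomial of degree at most $q$ on $\mc K_h$. With $h_0$ and the constant also depending on $q$,
\[
h^{-3}\|v\|^2_{\Omega_h}\lesssim h^{-2}\|v\|^2_{\Sigma_h}+s_\Omega(v).
\]
\end{lem}
\begin{proof}
Fix $K\in\mc K_h$ and a vertex $x_a$ at which $|\rho_h|$ attains its maximum over $K$. By symmetry assume $\rho_a>0$. Some vertex $x_b$ of $K$ has $\rho_b\le0$, and the zero $y$ of $\rho_h$ on the edge $x_ax_b$ satisfies $\varphi_b(y)\ge1/2$. The hat function of $x_b$ on the background mesh is therefore positive on a ball $O$ with center $y$ and radius $\varepsilon h$, where $\varepsilon\sim1$. Every element meeting $O$ has $x_b$ as a vertex, and so
\[
O^+=O\cap\{\rho_h\ge0\}\subset\Omega_h .
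\]

The convex set $K\cap\{\rho_h\ge0\}$ contains $y$ and the simplex $(x_a+K)/2$. Contracting this simplex toward $y$ by a fixed factor gives a homothetic copy $K'\subset K\cap O^+$ of $K$ within distance $\varepsilon h/4$ of $y$. Equivalence of norms on polynomials gives $\|v\|_K\lesssim\|v\|_{K'}$.

Let $n_K=n_h|_K$. On $O$ we have $n_K\cdot\nabla\rho_h=1+O(h)$. Thus the ray from $x\in K'$ in the direction $-n_K$ reaches $\Sigma_h$ within distance $\varepsilon h/2$, staying in $O^+$ until then. Integration along these parallel rays, together with $n_K=n_h+O(h)$, gives
\[
\|v\|^2_{K'}\lesssim h\|v\|^2_{\Sigma_h\cap O}+h^2\|n_h\cdot\nabla v\|^2_{O^+}+h^4\|\nabla v\|^2_{O^+}.
\]
Sum over $K$. By an inverse inequality, the last terms contribute at most $Ch^2\|v\|^2_{\Omega_h}$, which is absorbed for small $h$.
\end{proof}

Apply Lemma \ref{lem:normal} to $v-\Pi v$, and use Lemma \ref{lem:avg}, the bound $s_\Omega\le L$, and an inverse inequality. For the same class of functions we obtain
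\begin{equation}\label{eq:Lnormal}
L(v)\lesssim L(\Pi v)+h^{-3}\|v-\Pi v\|^2_{\Omega_h}\lesssim a_h(v)+s_\Omega(v).
\end{equation}

\section{Splitting of the Energy}

\subsection{The Graph Form}

Let $Q$ be either the vertex set of an active element $K$, or the $d+2$ vertices of the two elements sharing a face $F\in\mc F_h$. Define
\[
q_Q(z)=h^{-2}\sum_{\{i,k\}\subset Q}(\rho_kz_i-\rho_iz_k)^2,
\]
written $q_K$ or $q_F$ in the two cases. Lagrange's identity and $\sum_{i\in Q}\rho_i^2\sim h^2$ give
\begin{equation}\label{eq:lag}
q_Q(z)=h^{-2}\Big(\sum_{i\in Q}\rho_i^2\Big)\min_{b\in\IR}\sum_{i\in Q}(z_i-b\rho_i)^2
\sim\min_{b\in\IR}\sum_{i\in Q}(z_i-b\rho_i)^2 .
\end{equation}
By Cauchy-Schwarz, the minimizer satisfies
\begin{equation}\label{eq:b}
h^2b^2\lesssim\sum_{i\in Q}z_i^2 .
\end{equation}
In parallel with (\ref{eq:A}) we set
\begin{equation}\label{eq:S}
S=S_0+\tau S_{\mc F}+\mu S_\Omega+\nu S_\Sigma,
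\end{equation}
where
\begin{align*}
S_0(z)&=h^{-2}\sum_{K\in\mc K_h}|\Sigma_K|\,q_K(z), &
S_{\mc F}(z)&=h^{d-3}\sum_{F\in\mc F_h}q_F(z)+M(z),\\
S_\Omega(z)&=h^{-2}M(z), &
S_\Sigma(z)&=h^{-2}\sum_{K\in\mc K_h}|\Sigma_K|\sum_{x_i\in K}z_i^2 .
\end{align*}
The matrix $\mc S$ of $S$ has $O(N)$ nonzero entries.

Let $\mc D$ be diagonal, with entries $\rho_i$ where $\rho_i\ne0$ and $1$ elsewhere, and substitute $z=\mc Dw$. If $\rho_i\rho_k\neq0$, then
\begin{equation}\label{eq:graph}
(\rho_kz_i-\rho_iz_k)^2=\rho_i^2\rho_k^2(w_i-w_k)^2 .
\end{equation}
Otherwise the left side is a nonnegative multiple of $w_i^2$ or $w_k^2$. Hence $\mc D\mc S\mc D$ is a graph Laplacian with nonnegative weights plus a nonnegative diagonal matrix.

\begin{lem}\label{lem:S}
Uniformly for $\tau,\mu,\nu\in[0,1]$,
\[
S(z)\sim h^{-2}\|z\|^2_{\Sigma_h}+A_h(z)\qquad\forall z\in V_h .
\]
\end{lem}
\begin{proof}
Put $E(z)=h^{-2}\|z\|^2_{\Sigma_h}+a_h(z)$. Since the parameters are at most one, it suffices to prove
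\begin{equation}\label{eq:goal}
S_0\sim E,\qquad s_*\lesssim S_*\lesssim E+s_*\quad\text{for }*=\Sigma,\Omega,\mc F .
\end{equation}

\paragraph{Term $S_0$.}
For $y\in\Sigma_K$ we have $\rho_h(y)=0$. Thus (\ref{eq:lag}) and (\ref{eq:aff}) give
\[
q_K(z)\sim\min_b\big(z(y)^2+h^2|\nabla z-b\nabla\rho_h|^2\big)=z(y)^2+h^2|P_h\nabla z|^2 .
\]
The constants do not depend on $y$. Integrating over $\Sigma_K$ and summing over $K$ proves $S_0\sim E$.

\paragraph{Terms $S_\Sigma$ and $S_\Omega$.}
Integrating (\ref{eq:aff}) over $\Sigma_K$ shows that $S_\Sigma\sim E+s_\Sigma$. The bounds for $S_\Omega$ are (\ref{eq:inv}) and Lemma \ref{lem:normal}.

\paragraph{Term $S_{\mc F}$, lower bound.}
Let $b$ be the minimizer in (\ref{eq:lag}) for a face $F$, with vertex set $Q$. Write $z=(z-b\rho_h)+b\rho_h$. Using $|[\nabla\rho_h]|\lesssim h$ and (\ref{eq:b}), we get
\[
\big|[\nabla z]_F\big|^2\lesssim h^{-2}q_F(z)+h^2b^2\lesssim h^{-2}q_F(z)+\sum_{i\in Q}z_i^2 .
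\]
Multiplication by $|F|\sim h^{d-1}$ and summation give $s_{\mc F}\lesssim S_{\mc F}$.

\paragraph{Term $S_{\mc F}$, upper bound.}
By (\ref{eq:poin}) and Lemma \ref{lem:face},
\begin{equation}\label{eq:Mz}
M(z)\lesssim h^2E(z)+s_{\mc F}(z).
\end{equation}
Let $b_i$ be the minimizer in (\ref{eq:lag}) for the element $K_i$, and set
\[
\eta_i=\max_{\omega_i}|z-b_i\rho_h| .
\]
Apply (\ref{eq:pc}) to $z-b_i\rho_h$. Since $J_i(\rho_h)\lesssim h^2$, estimate (\ref{eq:b}) gives
\[
\eta_i^2\lesssim q_{K_i}(z)+h^2J_i(z)+h^4b_i^2
\lesssim q_{K_i}(z)+h^2J_i(z)+h^2\sum_{x_k\in K_i}z_k^2 .
\]
Multiply by $h^{d-3}$ and sum over $i$. Using (\ref{eq:large}), (\ref{eq:sums}), and (\ref{eq:Mz}), we obtain
\begin{equation}\label{eq:eta}
h^{d-3}\sum_i\eta_i^2\lesssim S_0(z)+s_{\mc F}(z)+M(z)\lesssim E(z)+s_{\mc F}(z).
\end{equation}
If $x_i$ is a vertex of $F$, then both elements sharing $F$ belong to $\mc P_i$, so $q_F(z)\lesssim\eta_i^2$. Together with (\ref{eq:Mz}) and (\ref{eq:eta}), this completes the proof of (\ref{eq:goal}).
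\end{proof}

\subsection{The Splitting}

\begin{thm}\label{thm:split}
Uniformly for $\tau,\mu,\nu\in[0,1]$,
\[
A_h(v)\sim\inf\{L(u)+S(z):v=u+z,\ u,z\in V_h\}\qquad\forall v\in V_h .
\]
\end{thm}
\begin{proof}
For any splitting, (\ref{eq:inv}) and Lemma \ref{lem:S} give
\[
A_h(v)\le2A_h(u)+2A_h(z)\lesssim L(u)+S(z).
\]
Conversely, take $u=\Pi v$ and $z=v-u$. Lemma \ref{lem:avg} gives $L(u)\lesssim A_h(v)$. Lemmas \ref{lem:S} and \ref{lem:avg} then give
\[
S(z)\lesssim h^{-2}\|z\|^2_{\Sigma_h}+A_h(v)+L(u)\lesssim A_h(v).\qedhere
\]
\end{proof}

When the face penalty has a fixed weight, the dependence of $S$ on the cut reduces to a diagonal scaling. Recall that $\mc R=\operatorname{diag}(\rho_i/h)$.

\begin{lem}\label{lem:two}
Let $\mu=\nu=0$ and $0<\tau_0\le\tau\le1$. With constants also depending on $\tau_0$,
\[
A_h(v)\sim\inf\{H(u)+H(w):v=c+u+\mc Rw,\ c\in\IR,\ u,w\in V_h\}.
\]
\end{lem}
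\begin{proof}
Since $|\rho_i|\lesssim h$, we have
\[
q_Q(\mc Rw)\lesssim\sum_{\{i,k\}\subset Q}(w_i-w_k)^2,\qquad M(\mc Rw)\lesssim M(w).
\]
Any two nodes of $Q$ are joined by at most two edges, so $S(\mc Rw)\lesssim H(w)$. Theorem \ref{thm:split} now bounds $A_h(v)$ by the infimum.

For the converse, let $z=v-\Pi v$. The proof of Theorem \ref{thm:split} shows that $E(z)+s_{\mc F}(z)\lesssim A_h(v)$. Take $b_i$ and $\eta_i$ from the proof of Lemma \ref{lem:S}, and set
\[
w_i=hb_i,\qquad z^0=z-\mc Rw .
\]
Then $|z^0_i|\le\eta_i$, and hence $H(z^0)\lesssim h^{d-3}\sum_i\eta_i^2$ by (\ref{eq:inv}).

An edge $\{i,k\}$ lies in an element $K\in\mc P_i\cap\mc P_k$. On $K$ we have $|(b_i-b_k)\rho_h|\le\eta_i+\eta_k$, while $\max_K|\rho_h|\sim h$. Therefore $|w_i-w_k|\lesssim\eta_i+\eta_k$. Also $M(w)\lesssim M(z)$ by (\ref{eq:b}). Estimates (\ref{eq:Mz}) and (\ref{eq:eta}) yield
\[
H(z^0)+H(w)\lesssim A_h(v).
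\]
By (\ref{eq:poin}) and Lemma \ref{lem:avg}, there is a constant $c$ with $H(\Pi v-c)\lesssim a_h(v)$. Take $u=\Pi v-c+z^0$.
\end{proof}

\section{Estimate of the Condition Number}

\subsection{The Multilevel Matrix}

Let $\beta$ be the tensor product cubic B-spline on $\IR^d$ with integer knots. Put $\delta_\ell=2^{-\ell}$ and $\beta_{\ell,m}(x)=\beta(2^\ell x-m)$ for $m\in\mathbb Z^d$, and choose $\ell_*$ with $h\le\delta_{\ell_*}<2h$.

For each node pick any point $y_i\in K\cap\Sigma_h$ in an active element $K\ni x_i$. Let $\mc Q_\ell$ be the matrix with entries $\beta_{\ell,m}(y_i)$, with zero columns omitted, and define
\begin{equation}\label{eq:C}
\mc C=h^{3-d}I+\sum_{\ell=0}^{\ell_*}\delta_\ell^{3-d}\mc Q_\ell\mc Q_\ell^T .
\end{equation}
The matrix $\mc Q_\ell$ has $O(\delta_\ell^{1-d})$ columns, and $\mc Q_{\ell_*}$ has at most $4^d$ nonzero entries per row. The B-spline refinement relation gives $\mc Q_\ell=\mc Q_{\ell+1}\mc T_\ell$, where $\mc T_\ell$ has at most $5^d$ nonzero entries per column. One sweep down and one sweep up through the levels therefore applies $\mc C$ in $O(N)$ operations. The setup has the same cost.

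\begin{lem}\label{lem:C}
Let $\mc H$ be the matrix of $H$. Then $r^T\mc Cr\sim r^T\mc H^{-1}r$ for all $r\in\IR^N$.
\end{lem}
\begin{proof}
For square summable coefficients $c_\ell$ write
\[
\psi_\ell=\sum_mc_{\ell,m}\beta_{\ell,m},\quad e_\ell^2=\delta_\ell^{d-3}|c_\ell|^2,\quad
\Psi=\sum_{\ell\le\ell_*}\psi_\ell,\quad e^2=\sum_{\ell\le\ell_*}e_\ell^2 .
\]
By (\ref{eq:dual}) it suffices to prove
\begin{equation}\label{eq:ml}
H(u)\sim\inf\{h^{-2}M(u^0)+e^2:\ u_i=u_i^0+\Psi(y_i)\text{ for all }i\}.
\end{equation}

\paragraph{Estimates for $\Psi$.}
The supports on one level have bounded overlap, and each meets $\Sigma$ in a set of measure $O(\delta_\ell^{d-1})$. Thus, for all $\ell\ge0$,
\begin{equation}\label{eq:psi}
\|\psi_\ell\|_{H^s(\Sigma)}\lesssim\delta_\ell^{1-s}e_\ell,\qquad s=0,1,2 .
\end{equation}
For $k\le\ell$, Green's formula gives
\[
|(\nabla_\Sigma\psi_k,\nabla_\Sigma\psi_\ell)_\Sigma|=|(\Delta_\Sigma\psi_k,\psi_\ell)_\Sigma|\lesssim2^{k-\ell}e_ke_\ell .
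\]
Summing, we get $\|\Psi\|_{H^1(\Sigma)}\lesssim e$.

Let $O_i$ be a ball of radius $O(h)$ around $x_i$ containing $B_i\cup D_i$. Let $\gamma_{\ell,i}$ be the largest $|c_{\ell,m}|$ among the B-splines of level $\ell$ whose support meets $O_i$. For $\ell\le\ell_*$, each support meets $O((\delta_\ell/h)^{d-1})$ of these balls, so
\[
h^{d-1}\sum_i\gamma_{\ell,i}^2\lesssim\delta_\ell^2e_\ell^2 .
\]
On $O_i$ we have $|\nabla\Psi|+|\nabla^2\Psi|\lesssim\theta_i$, where $\theta_i=\sum_{\ell\le\ell_*}\delta_\ell^{-2}\gamma_{\ell,i}$. Minkowski's inequality gives
\[
\Big(h^{d-1}\sum_i\theta_i^2\Big)^{1/2}\lesssim\sum_{\ell\le\ell_*}\delta_\ell^{-1}e_\ell\lesssim h^{-1}e .
\]
The field $\nabla_\Sigma\Psi$ varies by $O(h\theta_i)$ on $B_i$, and $|\Psi(y)-\Psi(p(y))|\lesssim h^2\theta_i$ for $y\in D_i$. The oscillation of $\Psi$ over $B_i\cup D_i$ therefore satisfies
\[
\osc_i\lesssim h^{(3-d)/2}\|\nabla_\Sigma\Psi\|_{B_i}+h^2\theta_i .
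\]
Combining these estimates,
\begin{equation}\label{eq:osc}
\|\Psi\|^2_{H^1(\Sigma)}+h^{d-3}\sum_i\osc_i^2\lesssim e^2 .
\end{equation}

\paragraph{Upper bound for $H$.}
Let $\tilde u_i=\Psi(y_i)$. For an edge $\{i,k\}$, both $y_i$ and $y_k$ lie in $D_i$ by (\ref{eq:Lambda}). Hence
\[
|\tilde u_i-\tilde u_k|\le\osc_i,\qquad h^{d-1}\tilde u_i^2\lesssim\|\Psi\|^2_{B_i}+h^{d-1}\osc_i^2 .
\]
Thus $H(\tilde u)\lesssim e^2$ by (\ref{eq:osc}), while $H(u^0)\lesssim h^{-2}M(u^0)$ by (\ref{eq:inv}).

\paragraph{Lower bound for $H$.}
For $u\in V_h$ we have $\|u^l\|^2_{H^1(\Sigma)}\lesssim H(u)$. The trace map $H^{3/2}(\IR^d)\to H^1(\Sigma)$ has a bounded right inverse \cite[Chapter 1]{LM}. So $u^l$ is the trace of a function $w$ with $\|w\|^2_{H^{3/2}(\IR^d)}\lesssim H(u)$.

Let $w_\ell$ be the $L^2(\IR^d)$ projection of $w$ onto the splines of level $\ell$. The projection error of a function $g\in H^2(\IR^d)$ is $O(\delta_\ell^2\|g\|_{H^2})$. Put $\lambda=(1+|\xi|^2)^{1/2}$ and split the Fourier transform of $w$ at $\lambda=\delta_\ell^{-1}$. This gives
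\[
\sum_{\ell\ge0}\delta_\ell^{-3}\|w-w_\ell\|^2_{\IR^d}
\lesssim\int\sum_{\ell\ge0}\delta_\ell^{-3}\min(1,\delta_\ell^4\lambda^4)\,|\hat w|^2\,d\xi
\lesssim\int\lambda^3|\hat w|^2\,d\xi .
\]
Set $\psi_0=w_0$ and $\psi_\ell=w_\ell-w_{\ell-1}$ for $\ell\ge1$. The $L^2$ stability of B-splines gives $e_\ell^2\sim\delta_\ell^{-3}\|\psi_\ell\|^2_{\IR^d}$, and so
\[
\sum_{\ell\ge0}e_\ell^2\lesssim H(u).
\]
Since $\|\psi_\ell\|_{H^1(\IR^d)}\lesssim\delta_\ell^{1/2}e_\ell$, the series $\sum_\ell\psi_\ell$ converges to $w$ in $H^1(\IR^d)$. Taking traces and using (\ref{eq:psi}),
\[
\|u^l-\Psi\|_\Sigma\lesssim\sum_{\ell>\ell_*}\delta_\ell e_\ell\lesssim hH(u)^{1/2}.
\]
Let $u_i^0=u_i-\Psi(y_i)$. For $x\in B_i$, estimate (\ref{eq:pa}) gives
\[
|u_i^0|^2\lesssim h^2G_i(u)+|u^l(x)-\Psi(x)|^2+\osc_i^2 .
\]
Average over $B_i$, multiply by $h^{d-3}$, and sum over $i$. By (\ref{eq:sums}) and (\ref{eq:osc}) we obtain $h^{-2}M(u^0)\lesssim H(u)$, which proves (\ref{eq:ml}).
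\end{proof}

\subsection{Condition Number Estimate}

We can now prove the main result.

\begin{thm}\label{thm:main}
The following estimates hold for $0<h\le h_0$, with constants independent of $h$ and of the position of the surface in the mesh.
\begin{enumerate}
\item[(i)] Let $\tau,\mu,\nu\in[0,1]$. Let $\mc Z=\mc S^\dagger$, or more generally let $\mc Z$ be symmetric positive semidefinite with $r^T\mc Zr\sim r^T\mc S^\dagger r$ on $\ran\mc S$. Then, uniformly in $\tau,\mu,\nu$,
\[
\kappa\big((\mc C+\mc Z)\mc A\big)\lesssim1 .
\]
\item[(ii)] Let $\mu=\nu=0$ and $0<\tau_0\le\tau\le1$. Then, with a constant also depending on $\tau_0$,
\[
\kappa\big((\mc C+\mc R\mc C\mc R)\mc A\big)\lesssim1 .
\]
In this case conjugate gradients reduce the energy error by a factor $\epsilon\le1/2$ in $O(N\log(1/\epsilon))$ operations, including the setup.
\end{enumerate}
\end{thm}
\begin{proof}
By (\ref{eq:poin}), $L(u)\sim\min_cH(u-c)$. Theorem \ref{thm:split} can thus be written as
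\[
A_h(v)\sim\inf\{H(u)+S(z):v=c+u+z\}.
\]
Apply (\ref{eq:dual}), with the zero form on the constants. For $r\in\ran\mc A$ we obtain $r\in\ran\mc S$ and
\[
r^T\mc A^\dagger r\sim r^T\mc H^{-1}r+r^T\mc S^\dagger r .
\]
Under the assumptions of (ii), Lemma \ref{lem:two} gives in the same way
\[
r^T\mc A^\dagger r\sim r^T\mc H^{-1}r+(\mc Rr)^T\mc H^{-1}(\mc Rr).
\]
Both bounds now follow from Lemma \ref{lem:C}. The matrices $\mc A$, $\mc R$, and $\mc C$ are each applied in $O(N)$ operations.
\end{proof}

To realize $\mc Z$ we use two results on the Laplacian $\mc G$ of a connected graph with $n$ vertices, $O(n)$ edges, and arbitrary positive weights. Kyng and Sachdeva \cite[Theorem 1.1]{KS} compute, in expected time $O(n\log^3n)$, a permuted Cholesky factorization with $O(n\log^3n)$ nonzero entries. With probability $1-1/\mathrm{poly}(n)$, the factored matrix lies between $\mc G/2$ and $3\mc G/2$. Lee, Peng, and Spielman \cite{LPS} construct in polynomial time such a factorization with only $O(n)$ nonzero entries, equivalent to $\mc G$ up to absolute constants.

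\begin{cor}\label{cor:cost}
For all $\tau,\mu,\nu\in[0,1]$, including $\tau=\mu=\nu=0$, and for all cuts, the discrete problem can be solved with high probability to relative energy error $\epsilon\le1/2$ in expected time
\[
O\big(N\log^3N\,\log(1/\epsilon)\big).
\]
After a setup of polynomial cost, each right hand side requires only $O(N\log(1/\epsilon))$ operations.
\end{cor}
\begin{proof}
By (\ref{eq:graph}), $\mc D\mc S\mc D$ is a Laplacian plus a nonnegative diagonal. Add one vertex and represent the diagonal by edges to it. Join each component not yet connected to the new vertex to it by one edge of weight one. Call the resulting Laplacian $\mc G$.

For $r\in\ran\mc S$, let $\tilde r$ be $\mc Dr$ extended by one entry so that its entries sum to zero. The vector $\mc Dr$ sums to zero on each component that received a unit edge. In (\ref{eq:sup}) such a component can therefore be shifted by a constant until that edge has no energy. Hence
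\[
r^T\mc S^\dagger r=\tilde r^T\mc G^\dagger\tilde r .
\]
Triangular solves with either approximate factorization of $\mc G$ thus define a matrix $\mc Z$ as in Theorem \ref{thm:main}(i).
\end{proof}

\subsection{Sharpness}

The next result contains the condition number bound of \cite{BHL} and shows that it is attained for every cut. Restricting to functions with mean zero on $\Sigma_h$, as is done there, changes only constants, since such functions satisfy $M(v)\sim\min_cM(v-c)$.

\begin{thm}\label{thm:sharp}
If $\nu=0$ and $\tau+\mu>0$, then
\[
\kappa(\mc A)\sim h^{-2}+(\tau h^2+\mu)^{-1}.
\]
Under the assumptions of Theorem \ref{thm:main}(ii), we also have $\kappa(\mc C\mc A)\sim h^{-2}$.
\end{thm}
\begin{proof}
Put $\sigma=\tau+\mu h^{-2}$, so that $S\ge\sigma M$. Theorem \ref{thm:split}, (\ref{eq:poin}), and (\ref{eq:inv}) give, for nonconstant $v$,
\[
\min(1,\sigma)\lesssim\frac{A_h(v)}{\min_cM(v-c)}\lesssim h^{-2}.
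\]
In particular, $\ker\mc A$ consists of the constants, and $\kappa(\mc A)$ is the ratio of the extreme values of this quotient.

Both bounds are attained up to constants. Some vertex $x_k$ of $K_1$ has $|P_h\nabla\varphi_k|\gtrsim h^{-1}$ on $K_1$. By (\ref{eq:large}), $v=\varphi_k$ then gives a quotient $\gtrsim h^{-2}$. A coordinate function gives a quotient $\lesssim1$. For $v=\rho_h$ we have
\[
A_h(\rho_h)\lesssim\tau h^2+\mu,\qquad \min_cM(\rho_h-c)\gtrsim h^2L(\rho_h)\sim h^2,
\]
and the quotient is $\lesssim\sigma$. This proves the first claim.

By Lemma \ref{lem:C}, (\ref{eq:poin}), and (\ref{eq:sup}), $\kappa(\mc C\mc A)$ is comparable to the ratio of the extreme values of $A_h(v)/L(v)$. By Lemma \ref{lem:face} and (\ref{eq:inv}),
\[
h^2\lesssim A_h(v)/L(v)\lesssim1 .
\]
The lower bound is attained by $\rho_h$ and the upper bound by a coordinate function.
\end{proof}

\subsection{Higher Order Elements}

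Let $V_h^q$ be the continuous piecewise polynomials of fixed degree $q$ on $\mc K_h$, with the Lagrange basis. Let $\mc I$ be the matrix of the inclusion $V_h\subset V_h^q$.

\begin{cor}\label{cor:high}
Let $\tilde A$ be a symmetric form on $V_h^q$, with matrix $\tilde{\mc A}$, such that
\[
|\tilde A(v)-a_h(v)-s_\Omega(v)|\lesssim hL(v)\qquad\forall v\in V_h^q .
\]
Then, with $h_0$ and the constant also depending on $q$,
\[
\kappa\big((h^{3-d}I+\mc I\mc C\mc I^T)\tilde{\mc A}\big)\lesssim1 .
\]
\end{cor}
\begin{proof}
For small $h$, (\ref{eq:Lnormal}) and an inverse inequality give $\tilde A\sim L$. Together with (\ref{eq:poin}) they also give
\[
L(v)\sim\inf\{H(u)+h^{-3}\|z\|^2_{\Omega_h}:v=c+u+z,\ u\in V_h,\ z\in V_h^q\}.
\]
The term $h^{-3}\|z\|^2_{\Omega_h}$ is equivalent to $h^{d-3}$ times the squared Euclidean norm of the coefficients of $z$. Now apply (\ref{eq:dual}) and Lemma \ref{lem:C}.
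\end{proof}

The isoparametric method of \cite{GLR}, built on $\Sigma_h$ with normal gradient stabilization of weight $h^{-1}$, satisfies this hypothesis after it is pulled back to $\mc K_h$. Indeed, its mesh deformation has derivative $I+O(h)$.

\end{document}
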